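\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ax}{\mathsf{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pass}{\mathtt{pass}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\upto}{\upharpoonright}

\title[The first-order theory of oracles]{The first-order theory of oracles:\\ Lawvere-Tierney topologies on the effective topos}
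\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kihara identified the Turing-Weihrauch degrees on $\N$ with the $\bigcap$-preserving Lawvere-Tierney topologies on the effective topos. We determine this lattice. Its theory is finitely axiomatizable and decidable, and the lattice is $\aleph_1$-saturated. The Turing degrees are not first-order definable in it, even with parameters. We also show that $\bigcap$-preservation is an order-theoretic property: it holds, up to equivalence, exactly for the joins of two pseudocomplements. In contrast, the theory of the lattice of all topologies is equivalent to true third-order arithmetic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two lattices of oracles}

An oracle can be regarded as an operation on truth values. Kihara \cite{Kih22} made this view precise by matching classes of oracles with classes of Lawvere-Tierney topologies. On the effective topos, arbitrary topologies correspond to oracles with secret inputs, $\bigcap$-preserving topologies to partial multifunctions on $\N$, and $\bigcup,\bigcap$-preserving topologies to partial functions.

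Let $\LL$ be the lattice of all topologies on the effective topos, that is, the opposite of its lattice of subtoposes. Let $\TT\subseteq\LL$ consist of those with a $\bigcap$-preserving representative. The correspondence leaves two things open. It does not say what the lattice $\TT$ is, and it describes $\TT$ by a condition on representatives that is not invariant under equivalence. Our first two theorems settle both points. A Heyting algebra is {\em local} if $0\neq1$ and $x\vee y=1$ implies $x=1$ or $y=1$.

\begin{theorem}\label{thm:A}
The theory of $\TT$ is the model completion of the theory of local Heyting algebras. It is axiomatized by the finite list in Definition \ref{def:ax}, has effective quantifier elimination, and is decidable. Moreover, $\TT$ is $\aleph_1$-saturated.
\end{theorem}

In particular, under the continuum hypothesis ({\sf CH}), $\TT$ is up to isomorphism the only saturated model of these axioms of size $\aleph_1$. Write $k^*=k\to0$ for the pseudocomplement of $k$ in $\LL$.

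\begin{theorem}\label{thm:B}
A topology $j$ belongs to $\TT$ if and only if $j=k^*\vee l^*$ for some $k,l\in\LL$.
\end{theorem}

Question 2 of \cite{Kih22} asks whether ordinary Turing reducibility can be characterized as a property of operations on truth values. For first-order properties of the order on $\bigcap$-preserving topologies, the answer is negative.

\begin{theorem}\label{thm:C}
Neither the Turing degrees nor the subTuring degrees are first-order definable in $\TT$, even with parameters. Under {\sf CH}, some automorphism of $\TT$ moves a Turing degree outside the subTuring degrees, and any nonzero Turing degree can be moved to any other.
\end{theorem}

Once secret inputs are allowed, the theory becomes as complicated as it can be.

\begin{theorem}\label{thm:D}
The theory of $(\LL,\leq)$ is many-one equivalent to true third-order arithmetic.
\end{theorem}

\subsection{Background}

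\subsubsection{Topologies on the effective topos}
Hyland \cite{Hyl} embedded the Turing degrees into $\LL$. Lee and van Oosten \cite{LvO} gave a concrete presentation of all topologies. Kihara \cite{Kih21} turned it into a game and showed that $\LL$ has no atom. Kihara and K.~M.~Ng \cite{KN} showed that the subTuring degrees form a dense non-modular lattice. Abou Samra and Madore \cite{ASM} described meets in $\TT$ and $\LL$, whose elements they call T2 and T3 degrees, and embedded the Turing degrees into $\LL$ in reverse order. Kihara and M.~Ng \cite{KMN} related $\LL$ to the Rudin-Keisler and Kat\v{e}tov orders; ultrafilters as oracles are the starting point of our Section \ref{sec:third}. We know of no earlier result on the complexity of the theory of $\TT$ or $\LL$.

\subsubsection{Other degree structures}
The theory of the Turing degrees is equivalent to second-order arithmetic \cite{Sim}, and that of the Weihrauch degrees to third-order arithmetic \cite{LMPSV}. The Turing degrees are definable in the Medvedev lattice \cite{Dym}, and a recent preprint \cite{OAI} announces that they are rigid. Theorems \ref{thm:A} and \ref{thm:C} show that $\TT$ behaves in the opposite way.

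\subsubsection{Existentially closed Heyting algebras}
Pitts' uniform interpolation theorem \cite{Pit} implies that Heyting algebras have a model completion \cite{GZ}, and Ye \cite{Ye} has shown the same for local Heyting algebras. Darni\`ere and Junker \cite{DJ} isolated two axioms, Density and Splitting, which hold in existentially closed Heyting algebras. Our axioms are adapted from theirs. Darni\`ere \cite{Dar} axiomatized the model completion by adding an infinite scheme to these two. As a by-product we show that the scheme is redundant (Corollary \ref{cor:DJ}).

\subsection{Overview}

Section \ref{sec:constr} verifies the axioms in $\TT$. Section \ref{sec:qe} derives quantifier elimination from them, and Section \ref{sec:sat} proves saturation. Theorems \ref{thm:B} and \ref{thm:C} are deduced in Section \ref{sec:def}, and Theorem \ref{thm:D} is proved in Section \ref{sec:third}.

\subsection{Preliminaries}

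We write $\bigoplus_{n\in T}A_n=\{\pair{n,a}:n\in T,\ a\in A_n\}$, and $A\oplus B$ for the binary case. The pairing function satisfies $m\leq\pair{m,n}$. Tags that distinguish different kinds of answers are left implicit.

An {\em extended problem} is a set $g$ of pairs $(n,A)$ with $n\in\N$ and $A\subseteq\N$. A computation with oracle $g$ is a game. Arthur follows a program, and in each round he either halts with an output or makes a query $m$. Nimue then secretly picks $B$ with $(m,B)\in g$, and Merlin returns an element of $B$ to Arthur. A query outside $\dom(g)$ is illegal.

A program {\em forces} $C$ on input $n$ if Nimue has a strategy under which Arthur always makes a legal move, and every play either halts with an output in $C$ or leaves Merlin without a move. We write $f\leq g$ if some program with oracle $g$ forces $A$ on input $n$ for all $(n,A)\in f$. The least degree $0$ is that of the empty set. The greatest degree $1$ consists of those $g$ that contain a pair $(n,\emptyset)$.

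A {\em problem} is a partial multifunction on $\N$ with nonempty values, identified with the set of pairs $(n,f(n))$. With such an oracle Nimue has no choices, and $\leq$ is Turing-Weihrauch reducibility. The degrees of partial and of total single-valued functions are the {\em subTuring} and the {\em Turing} degrees.

\begin{fact}[Kihara {\cite[Sections 3.2 and 5.4]{Kih22}}, \cite{Kih21}]
The degrees of extended problems are isomorphic to $\LL$. Under this isomorphism, $\TT$ consists of $1$ and the degrees of problems.
\end{fact}

We identify the two sides. The Heyting structure is known, but we need explicit formulas; compare \cite{ASM} for the meet and \cite{Bau} for the one-query implication. The join $f\vee g$ is the disjoint union. Put
\begin{align*}
f\wedge g&=\{(\pair{m,n},A\oplus B):(m,A)\in f,\ (n,B)\in g\},\\
f\to g&=\{(e,C):e\text{ with oracle }g\text{ forces }A\oplus C\text{ on }n\text{ for all }(n,A)\in f\}.
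\end{align*}

\begin{lemma}\label{lem:heyting}
These operations make $\LL$ a Heyting algebra. If $g\in\TT$, then $f\to g\in\TT$ for every $f\in\LL$. In particular, $\TT$ is a local Heyting subalgebra.
\end{lemma}

\begin{proof}
Clearly $f\wedge g\leq f,g$. Given reductions of $h$ to $f$ and to $g$, run both and submit each pair of pending queries to $f\wedge g$. Every answer advances one of the two runs, so one of them halts.

We have $f\wedge(f\to g)\leq g$ by running $e$ on $n$. If $e$ reduces $f\wedge h$ to $g$, then sending $m$ to an index of $n\mapsto e(\pair{n,m})$ reduces $h$ to $f\to g$.

Let $g$ be a problem. For each $e\in\dom(f\to g)$ there is a least $C$ with $(e,C)\in f\to g$, namely the set of all $z$ such that some play on an input in $\dom(f)$ outputs $\pair{1,z}$. So $f\to g\in\TT$. Finally, joins and meets of problems are problems.
\end{proof}

For problems $f,g$, an element of $\dom(f\to g)$ is called an {\em $(f,g)$-attempt}. It is a program with oracle $g$ which, on each $n\in\dom(f)$ and along each play, halts with either a correct {\em solution} $\pair{0,a}$, where $a\in f(n)$, or an {\em exit} $\pair{1,z}$. Thus $f\to g$ asks us to find some exit of a given attempt, on any input in $\dom(f)$. Every attempt has an exit if and only if $f\not\leq g$.

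\section{Four constructions of oracles}\label{sec:constr}

In a Heyting algebra, write $w\ll b$ if $w\leq b$ and $b\to w=w$.

\begin{definition}\label{def:ax}
The theory $\Ax$ consists of the axioms of local Heyting algebras and the following.
\begin{itemize}
\item[(U)] If $w\neq1$, then $w\ll b$ for some $b\neq1$.
\item[(R)] For all $u,v$ there are $u'\leq u$ and $v'\leq v$ with $u'\wedge v'=0$ and $u'\vee v'=u\vee v$.
\item[(D)] If $w\ll c$, then $w\ll d\ll c$ for some $d$.
\item[(B)] If $w\ll b\leq c$, then there is $d$ with $w\leq d\ll c$ and $b\vee d=c$.
\end{itemize}
\end{definition}

The goal of this section is to show that $\TT$ is a model of $\Ax$. A {\em table} for a problem $f$ is a finite partial function $\rho$ such that $\rho(n)\in f(n)$ for all $n\in\dom(\rho)$.

\subsection{Unboundedness and reduction}

\begin{lemma}
$\TT$ satisfies {\rm(U)} and {\rm(R)}.
\end{lemma}

\begin{proof}
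(U) Let $w$ be a problem. If some play of the program $e$ on input $e$ with oracle $w$ ends with a solution, choose one such solution $a$ and put $p(e)=\N\setminus\{a\}$. Otherwise put $p(e)=\N$. A $(p,w)$-attempt $e$ can then only exit on input $e$, so running it there shows $p\to w\leq w$. Take $b=p\vee w$.

(R) We may assume that $u,v$ are problems. Let $h=u\vee v$, with the queries to $u$ even and those to $v$ odd. For $q\in\dom(h)$ and a table $\rho$ for $h$, put
\[s(q,\rho)=h(q)\oplus\{q'<q:q'\in\dom(h)\setminus\dom(\rho)\}.\]
An answer of the second kind is a request to solve $q'$ first. Let $u'$ and $v'$ be the restrictions of $s$ to even and to odd $q$. Then $u'\leq u$ and $v'\leq v$.

We solve $h(q)$ from $u'\vee v'$ by recursion on $q$. Query $(q,\rho)$, starting with the empty table. On a request $q'$, solve $h(q')$, add the result to $\rho$, and query again. There are at most $q$ requests.

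For $u'\wedge v'\leq0$, let $(q,\rho)$ and $(q',\rho')$ have different parities, say $q'<q$. If $q'\in\dom(\rho)$, then $\rho(q')$ answers the second query. Otherwise the request $q'$ answers the first.
\end{proof}

\subsection{Density}

The other two axioms require a reduction that finds exits of attempts using the very oracle under construction. We will simulate that oracle by default answers. A program that could detect the simulation is made to ask an illegal query, and so is not an attempt. A program $e$ is treated in this way only at positions $\geq e$. The next lemma handles the finitely many remaining positions.

\begin{lemma}\label{lem:loop}
Let $w\ll b\leq c$ and $d$ be problems. Suppose that from a $(b,d)$-attempt $e$ and a table $\rho$ for $c$ we can compute a $(b,w)$-attempt $e_\rho$, each of whose exits is either an exit of $e$ or a request $m\in\dom(c)\setminus\dom(\rho)$ with $m<e$. Then $b\to d\leq c$.
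\end{lemma}

\begin{proof}
Since $b\to w=w\leq c$, the oracle $c$ finds an exit of $e_\rho$. Start with the empty table. On a request $m$, query $c(m)$, extend $\rho$, and repeat. After at most $e$ requests we obtain an exit of $e$.
\end{proof}

\begin{lemma}
$\TT$ satisfies {\rm(D)}.
\end{lemma}

\begin{proof}
If $c=1$, take $d=1$. So let $w\ll c$ be problems.

{\em Construction.} A {\em column} is a number $\kappa=\pair{q,i}$ with $q\in\dom(c)$. We define a problem $p$ whose queries have the form $\pair{\kappa,k}$, and whose answers are elements of $c(q)$ or a new symbol $\pass$. Say that the program $i$ {\em passes at} $k$ in the column $\kappa=\pair{q,i}$ if some play of $i$ on input $\pair{\kappa,k}$ with oracle $w$ ends with the solution $\pass$. The column is {\em bad} if this happens for infinitely many $k$, and {\em good} otherwise.

Consider a program $e$ that makes queries of two kinds, to $p$ and to $w$. A {\em simulation} of $e$ is a finite play on an input in $\dom(c)$ in which every answer is given by one of these rules:
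\begin{itemize}
\item a legal query to $w$ gets a legal answer;
\item a query in a column $\pair{q,i}<e$ gets an element of $c(q)$;
\item a query in a good column $\geq e$ gets $\pass$.
\end{itemize}
We say that $e$ {\em strays} if, after some simulation, it queries a pair $\pair{\kappa,k}$ with $\kappa\geq e$ bad. For each straying $e$, reserve one such pair. Each column contains only finitely many reserved pairs. So in each bad column $\kappa=\pair{q,i}$ we can pick an unreserved $k_\kappa$ at which $i$ passes. Define
\[
p(\pair{\kappa,k})=
\begin{cases}
c(q)\cup\{\pass\}&\text{if }\kappa=\pair{q,i}\text{ is good},\\
c(q)&\text{if }\kappa=\pair{q,i}\text{ is bad and }k=k_\kappa,
\end{cases}
\]
and leave $p$ undefined elsewhere. Put $d_0=p\vee w$.

{\em Claim 1: $w\ll d_0$.} Let $i$ be a $(p,w)$-attempt. Every column $\kappa=\pair{q,i}$ is good, since otherwise $i$ could give a wrong solution at $\pair{\kappa,k_\kappa}$. On input $q\in\dom(c)$, run $i$ on $\pair{\pair{q,i},k}$ for $k=0,1,\dots$ until it does not pass, and copy its output. This terminates along every play. It is therefore a $(c,w)$-attempt, and its exits are exits of $i$. Hence $d_0\to w=p\to w\leq c\to w=w$.

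{\em Claim 2: $c\to d_0\leq c$.} Let $e$ be a $(c,d_0)$-attempt. In a simulation, the answer to a legal query is legal. By induction, every simulation of $e$ is thus a legal play, and the next query is legal too. Reserved pairs lie outside $\dom(p)$, so $e$ does not stray.

Let $e_\rho$ run $e$, forwarding the queries to $w$ and answering $\pass$ in the columns $\geq e$. In a column $\pair{q,i}<e$ it answers $\rho(q)$ if this is defined, and otherwise exits with the request $q$. If $e$ halts, $e_\rho$ copies its output. Since $e$ does not stray, these runs are simulations, and hence legal plays. So Lemma \ref{lem:loop} applies with $b=c$.

Now put $d=c\to d_0$. Then $d_0\leq d\leq c$ and $c\to d=d$, so $w\ll d\ll c$.
\end{proof}

\subsection{Boundaries}

For (B) we need a weakening of $c$ from which $c$ can be recovered with the help of $b$. We let Merlin demand solutions to $b$ before he answers.

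\begin{lemma}
$\TT$ satisfies {\rm(B)}.
\end{lemma}

\begin{proof}
Again we may assume that $w\ll b\leq c$ are problems.

{\em Construction.} Below we choose sets $L_e\subseteq\dom(b)$. A {\em record for $m$} is a partial function $\sigma$ on $\{0,\dots,m\}$ whose values are pairs $\sigma(e)=(q,a)$ with $q\in L_e$ and $a\in b(q)$. For $m\in\dom(c)$ and a record $\sigma$ for $m$, put
\[p(m,\sigma)=c(m)\oplus\{(e,q):e\leq m,\ e\notin\dom(\sigma),\ q\in L_e\}.\]
An answer $(e,q)$ is called a {\em challenge}. Put $d_0=p\vee w$. Then $c\leq b\vee d_0$: solve each challenge using $b$, add the result to the record, and query again. There are at most $m+1$ challenges.

A {\em simulation of $e$ on $q\in\dom(b)$} is a finite play on input $q$ in which every answer is given by one of these rules:
\begin{itemize}
\item a legal query to $w$ gets a legal answer;
\item a query $(m,\sigma)$ with $m<e$ gets an element of $c(m)$;
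\item a query $(m,\sigma)$ with $m\geq e$ and $e\notin\dom(\sigma)$ gets the challenge $(e,q)$.
\end{itemize}
We say that $e$ {\em strays on $q$} if, after some such simulation, it queries $(m,\sigma)$ with $m\geq e$ and $\sigma(e)=(q',a)$ for some $q'\neq q$. This does not depend on the sets $L_e$. If $e$ strays on some $q$, put $L_e=\{q\}$ for one such $q$. Otherwise put $L_e=\dom(b)$.

{\em Claim: $b\to d_0\leq c$.} Let $e$ be a $(b,d_0)$-attempt. For $q\in L_e$, every simulation on $q$ is a legal play. If $e$ strayed and $L_e=\{q\}$, then a legal play would lead to a query whose $\sigma$ is not a record. So $e$ does not stray, and $L_e=\dom(b)$.

On input $q$, let $e_\rho$ run $e$ by the rules above. For $m<e$ it answers $\rho(m)$ if this is defined, and otherwise exits with the request $m$. If $e$ queries $(m,\sigma)$ with $m\geq e$ and $e\in\dom(\sigma)$, then $\sigma(e)=(q,a)$ with $a\in b(q)$, and $e_\rho$ halts with the solution $a$. If $e$ halts, $e_\rho$ copies its output. Lemma \ref{lem:loop} applies.

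Put $d=c\to d_0$. Then $w\leq d_0\leq d\leq b\to d_0\leq c$. Hence $b\vee d=c$ and $d\ll c$.
\end{proof}

\section{Elimination of quantifiers}\label{sec:qe}

This section is purely algebraic. To solve a system of equations, we label each prime filter by the set of terms that it is going to contain.

\subsection{The spectrum}

Let $H$ be a Heyting algebra, and let $X$ be its set of prime filters, ordered by inclusion. The map $a\mapsto[a]=\{P\in X:a\in P\}$ is a lattice embedding. We call the sets $[a]$ {\em open}, their complements {\em closed}, and their Boolean combinations {\em constructible}. Let $\cl{Z}$ be the downward closure of $Z$. We have
\begin{equation}\label{eq:imp}
\cl{[a]\setminus[b]}=X\setminus[a\to b].
\end{equation}
Hence $\cl Z$ is closed if $Z$ is constructible. In particular, constructible down-sets are closed and constructible up-sets are open. A constructible set is closed under unions of nonempty chains, so each of its points lies below one of its maximal points.

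For closed sets, write $C\lhd W$ if $C\subseteq W=\cl{W\setminus C}$. By \eqref{eq:imp}, the axioms take the following form.
\begin{itemize}
\item[(U)] If $W\neq\emptyset$ is closed, then $C\lhd W$ for some $C\neq\emptyset$.
\item[(R)] Two open sets can be shrunk to disjoint open sets with the same union.
\item[(D)] If $C\lhd W$, then $C\lhd D\lhd W$ for some $D$.
\item[(B)] If $C\subseteq B\lhd W$ with $C$ closed, then there is $D\subseteq W$ with $C\lhd D$ and $D\cap B=C$.
\end{itemize}

Finitely many constructible sets lie in the Boolean algebra generated by finitely many open sets. We call the atoms of such an algebra {\em cells}. A cell $Y$ is a difference of open sets, so $\cl Y\setminus Y\lhd\cl Y$. If the cells are listed by the number of generating open sets that contain them, then each initial union is closed.

\subsection{Sections}

Throughout this subsection, $H$ satisfies (R), (D) and (B).

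\begin{definition}
Let $K$ be a finite poset. A {\em system} is a constructible cover $(Z_k)_{k\in K}$ of $X$ such that
\begin{equation}\label{eq:sys}
P\in Z_k\text{ and }P\subseteq P'\implies P'\in Z_l\text{ for some }l\geq k.
\end{equation}
The label $k$ is {\em available} at $P$ if $P\in Z_k$. A {\em section} on a closed set $F$ is a monotone map $s\colon F\to K$ with constructible fibres such that $s(P)$ is always available at $P$. A section on $X$ is {\em rich} if
\begin{equation}\label{eq:rich}
s^{-1}(k)\cap\cl{Z_l}\subseteq\cl{s^{-1}(l)}\qquad\text{whenever }k<l.
\end{equation}
A set is {\em thin} if it contains no maximal point of any $Z_k$.
\end{definition}

\begin{lemma}\label{lem:part}
Let $B_1,\dots,B_n$ $(n\geq1)$ be closed subsets of a closed set $W$, with union $F$. Then $W\setminus F$ has a partition into constructible sets $Y_1,\dots,Y_n$, possibly empty, such that each $Y_i\cup B_i$ is closed.
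\end{lemma}

\begin{proof}
For $n=2$, use (R) to shrink $X\setminus B_2$ and $X\setminus B_1$ to disjoint open sets $U_1$ and $U_2$. Put $Y_i=(W\setminus F)\cap U_i$. Then $Y_1\cup B_1=(W\setminus U_2)\cup B_1$ is closed, and symmetrically for $Y_2$. For $n>2$, apply this to $B_1$ and $B_2\cup\dots\cup B_n$, and use induction inside the second resulting closed set.
\end{proof}

\begin{lemma}\label{lem:ext}
A section on a closed set $F$ extends to a section on $X$ that assigns to each $P\notin F$ a label maximal among those available at $P$.
\end{lemma}

\begin{proof}
We add one cell at a time. So it suffices to extend $s$ from $F$ to a closed set $F\cup Y$, where $Y$ is nonempty, is disjoint from $F$, and has the same set $O$ of available labels at all its points.

Let $K_0=s[F\cap\cl Y]$. If $K_0=\emptyset$, give $Y$ any maximal label in $O$. Otherwise, by \eqref{eq:sys}, each $k\in K_0$ lies below a maximal element $m_k$ of $O$. Apply Lemma \ref{lem:part} to $\cl Y$ and the closed sets $B_k=\{P\in F\cap\cl Y:s(P)\leq k\}$ for $k\in K_0$. Give the resulting piece $Y_k$ the label $m_k$. A point below a point of $Y_k$ lies in $Y_k\cup B_k$, so the extension is monotone.
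\end{proof}

\begin{prop}\label{prop:rich}
Every section on a thin closed set extends to a rich section on $X$.
\end{prop}

\begin{proof}
We process the labels along a linear extension of $K$. Thinness always refers to the original system. Let $L$ be the down-set of labels already processed. We maintain a system $(Z'_k)$, a closed set $F$, and a section $s$ on $F$ for this system, such that:
\begin{enumerate}
\item[(a)] $Z'_k=Z_k$ for $k\notin L$, and $Z'_k=s^{-1}(k)\subseteq Z_k$ for $k\in L$;
\item[(b)] $F\setminus s^{-1}[L]$ is thin;
\item[(c)] \eqref{eq:rich} holds for $k\in L$.
\end{enumerate}
The set $F$ only grows, and labels on it are never changed. When $L=K$, (a) gives $F=X$, and we are done.

Let $k$ be the next label. Extend $s$ to a section $s'$ on $X$ by Lemma \ref{lem:ext}, and put $S=s'^{-1}(k)$. By (a), all points with labels in $L$ lie in $F$. So $F_1=F\cup S=F\cup s'^{-1}[L\cup\{k\}]$ is closed. We keep $s'$ on $F_1$ only, and replace $Z'_k$ by $S$. This is still a system. Indeed, $s'$ witnesses the covering property and \eqref{eq:sys} for the labels in $L\cup\{k\}$, while no label above an unprocessed label is affected.

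It remains to secure \eqref{eq:rich} for $k$. We treat each $l>k$ in turn, adding a thin set of points with label $l$. Let $G\supseteq F_1$ be the current domain, so that $G\setminus F_1$ is thin. Let $C$ be the closure of $S\cap\cl{Z_l}$. Then $C\subseteq F_1$, and the labels on $C$ are $\leq k$.

We claim that $C\subseteq\cl{Z_l\setminus G}$. A point of $S\cap\cl{Z_l}$ lies below a maximal point $P$ of $Z_l$. As $s'(P)\geq k$, we have $s'(P)\notin L$, so $P\notin F$ by (b). Then $s'(P)$ was chosen maximal while $l>k$ was available, so $P\notin S$. Finally, $P\notin G\setminus F_1$ by thinness. This proves the claim.

Divide $Z_l\setminus G$ into cells $Y$, each of which is contained in or disjoint from every $Z_m$. Put $C_Y=C\cap\cl Y$, which is contained in $\cl Y\setminus Y$. By (B), there is a closed $D$ with $C_Y\lhd D$ and $D\setminus C_Y\subseteq Y$. By (D), there is $D_Y$ with $C_Y\lhd D_Y\lhd D$. Every point of $D_Y\setminus C_Y$ lies strictly below a point of $Y$, so this set is thin.

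Add all the sets $D_Y\setminus C_Y$ to $G$, with label $l$. The domain remains closed. The labelling remains monotone, because a point below a new point is new or lies in $C$. By the claim, $C$ is the union of the sets $C_Y$, so $C$ lies in the closure of the new points. Thus \eqref{eq:rich} holds for $k<l$, and (a) and (b) hold for $L\cup\{k\}$.
\end{proof}

\subsection{Types}

The following construction is a variant of the semantic proofs of uniform interpolation \cite{GZ,Vis}. Fix a finite set $\Sigma$ of terms, closed under subterms and containing the variables $\bar p,\bar x$. A {\em type} is a set $k\subseteq\Sigma$ which obeys the classical truth tables for $0,1,\wedge,\vee$ and is closed under modus ponens, as far as the terms of $\Sigma$ are concerned. Let $K$ be the set of types, ordered by inclusion. A {\em demand} of $k$ is an implication $\varphi\to\psi$ in $\Sigma\setminus k$. A type $l$ {\em meets} it if $\varphi\in l$ and $\psi\notin l$.

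Let $\bar a$ be a tuple in any Heyting algebra $H$. We define $Z_k$ by downward recursion on $k$. Let $C_k$ be the set of $P\in X$ such that
\begin{enumerate}
\item $a_i\in P\iff p_i\in k$, for all $i$;
\item for each demand of $k$ that $k$ does not meet, $P\in\cl{Z_l}$ for some $l>k$ that meets it.
\end{enumerate}
Put $V_k=\bigcup_{l>k}Z_l$ and $Z_k=C_k\setminus\cl{X\setminus(C_k\cup V_k)}$.

A point above a point of $Z_k$ lies in $V_k$ or again in $Z_k$, so \eqref{eq:sys} holds. By \eqref{eq:imp}, $Z_k$ is a Boolean combination of sets $[t(\bar a)]$. This description can be computed from $\Sigma$ and $k$, and does not depend on $H$ or $\bar a$.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item For all $\bar b$ in $H$ and $P\in X$, the type $k=\{\varphi\in\Sigma:\varphi(\bar a,\bar b)\in P\}$ satisfies $P\in Z_k$. In particular, $(Z_k)$ is a system.
\item If $s$ is a rich section, then there is $\bar b$ such that $\varphi(\bar a,\bar b)\in P\iff\varphi\in s(P)$ for all $\varphi\in\Sigma$ and $P\in X$.
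\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use downward induction on $k$. By \eqref{eq:imp}, each demand of $k$ is met by the type of some $P'\supseteq P$. That type is $k$, or it is some $l>k$, in which case $P'\in Z_l$. So every point of type $k$ lies in $C_k$. Every point above $P$ has type $\geq k$, and hence lies in $C_k\cup V_k$.

(2) The set $\{P:x_i\in s(P)\}$ is a constructible up-set, so it equals $[b_i]$ for some $b_i$. We use induction on $\varphi$, where only implication needs comment. If $\varphi\to\psi\in s(P)$, then by monotonicity every $P'\supseteq P$ with $\varphi\in s(P')$ has $\psi\in s(P')$. If $\varphi\to\psi\notin s(P)$, then either $s(P)$ meets this demand, or $P\in\cl{Z_l}$ for some $l>s(P)$ that meets it. In the latter case, richness gives $P'\supseteq P$ with $s(P')=l$. Now apply \eqref{eq:imp}.
\end{proof}

\begin{theorem}\label{thm:qe}
From a quantifier-free formula $\theta(\bar p,\bar x)$ one can compute a quantifier-free $\theta'(\bar p)$ such that $\exists\bar x\,\theta$ implies $\theta'$ in every local Heyting algebra, and is equivalent to $\theta'$ in every model of $\Ax$.
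\end{theorem}

\begin{proof}
Write $\theta$ as a Boolean combination of equations $\varphi=1$, and let $\Sigma$ contain these terms. In a local algebra, $r=\{1\}$ is the least point of $X$. The truth of $\theta(\bar a,\bar b)$ depends only on the type of $r$. Let $\theta'$ say that $r\in Z_k$ for some type $k$ that makes $\theta$ true. This is quantifier-free, and Lemma \ref{lem:types}(1) gives the first implication.

Conversely, suppose that $H\models\Ax$ and $r\in Z_k$ for such a $k$. The cell $W$ containing $r$ is closed and is contained in $Z_k$. By (U), there is a nonempty $F\lhd W$. It contains $r$. It is thin, because each of its points lies strictly below a point of the cell $W$. Extend the constant section $k$ on $F$ by Proposition \ref{prop:rich}, and apply Lemma \ref{lem:types}(2).
\end{proof}

Thus $\Ax$ has effective quantifier elimination. The constants form the same two-element algebra in all local Heyting algebras, so $\Ax$ is complete and decidable. By Section \ref{sec:constr}, it is the theory of $\TT$. Theorem \ref{thm:qe} also shows that every finite part of the diagram of a local Heyting algebra is satisfiable in $\TT$. By compactness, every local Heyting algebra embeds in a model of $\Ax$. So $\Ax$ is the model completion.

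We record the non-local version, which is not used later. In terms of closed sets, the axioms of Darni\`ere and Junker give the following for $W\neq\emptyset$. {\em Density}: if $C\lhd W$, then $C\lhd D\lhd W$ for some $D\neq\emptyset$. {\em Splitting}: if $B_1,B_2$ are closed and $B_1\cup B_2\lhd W$, then $W=A_1\cup A_2$ for nonempty closed sets with $B_i\lhd A_i$ and $A_1\cap A_2=B_1\cap B_2$.

\begin{cor}\label{cor:DJ}
A nontrivial Heyting algebra is existentially closed if and only if it satisfies Density and Splitting.
\end{cor}

\begin{proof}
The forward direction is \cite[Theorem 1.1]{DJ}. Conversely, the two axioms clearly give (D) and (B). For (R), given open sets $U,V$ that meet, split $W=\cl{U\cap V}$ with $B_1=W\setminus V$ and $B_2=W\setminus U$, and take $U\setminus A_2$ and $V\setminus A_1$.

Suppose that $\varphi=1\wedge\bigwedge_j\psi_j\neq1$, with parameters in $H$, is solvable in an extension. Use only the types containing $\varphi$. By Lemma \ref{lem:types}(1), in the extension the sets $Z_k$ cover the spectrum, and for each $j$ some $Z_{k_j}$ with $\psi_j\notin k_j$ is nonempty. These conditions are quantifier-free, so they hold in $H$.

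Successively choose disjoint nonempty thin closed sets $F_j\subseteq Z_{k_j}$, as follows. By thinness, some cell $Y\subseteq Z_{k_j}$ avoids the earlier sets. Splitting $\cl Y$ with $B_1=\cl Y\setminus Y$ and $B_2=\emptyset$ gives a nonempty closed $A_2\subseteq Y$. Density gives a nonempty $F_j\lhd A_2$. Label $F_j$ by $k_j$, and apply Proposition \ref{prop:rich} and Lemma \ref{lem:types}(2).
\end{proof}

\section{Saturation}\label{sec:sat}

We now glue solutions of finite systems into a solution of a countable system. The $n$th solution is placed behind a {\em key}, and Merlin may always respond with a later key instead of an answer. A sufficiently late key solves any given instance.

\begin{theorem}\label{thm:glue}
Let $H_0\subseteq\TT$ be a countable subalgebra, and let $H_1\supseteq H_0$ be a countable local Heyting algebra. Then $H_1$ embeds into $\TT$ over $H_0$.
\end{theorem}

\begin{proof}
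Write $H_1\setminus\{1\}$ as an increasing union of finite sets $E_n$. Fix a problem $a_h$ of degree $h$ for each $h\in H_0\setminus\{1\}$. By Theorem \ref{thm:qe}, there are problems $y^n_h$ for $h\in E_n$ such that $y^n_h\equiv a_h$ for $h\in H_0$, and such that $h\mapsto y^n_h$ preserves and reflects all relations
\[h\leq h',\qquad h\leq h'\vee h'',\qquad h\wedge h'\leq h'',\qquad (h\to h')\leq h''\]
among elements of $E_n$.

{\em Construction.} We choose numbers $t_0,t_1,\dots$, where $t_n$ is the key of level $n$. For $h\in E_n$ and $u\in\dom(y^n_h)$, put
\[x_h(t_n,u)=y^n_h(u)\oplus\{t_m:m>n\}.\]
The key $t_n$ codes the following finite data:
\begin{enumerate}
\item its level $n$, and programs witnessing the equivalences and true relations above among the $y^n_h$;
\item an element of $a_h(q)$, for each $h\in H_0\cap E_n$ and $q\in\dom(a_h)$ with $q\leq n$;
\item a list of exits, specified below, and a free padding parameter.
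\end{enumerate}

Once $t_n$ is chosen, define for each program $e$ a program $e_n$. On input $u$, it runs $e$ on $(t_n,u)$ and treats a query $(t,u')$ according to the level coded in $t$. If the level is $<n$, it answers $t_n$. If the level is $n$, it forwards $u'$ to its own oracle and returns the answer as one of the first kind. If the level is $>n$, it exits with ``key $t$''. If $e$ halts with a key $t$ as its solution, then $e_n$ also exits with ``key $t$''. Other solutions and exits are copied.

For each $e\leq n$ and $h\not\leq h'$ in $E_n$ such that $e_n$ is a $(y^n_h,y^n_{h'})$-attempt, choose one exit of this attempt. One exists because $y^n_h\not\leq y^n_{h'}$. If it is ``key $t$'', forbid $t$ as a value of all later keys. Otherwise, list it in $t_{n+1}$ under $(e,h,h')$. Only finitely many values have been forbidden so far, and we avoid them by padding $t_{n+1}$.

{\em Verification.} A level-$n$ program can be run with the oracles $x_h$ in place of $y^n_h$. It then either finishes or is interrupted by a higher key. In each reduction below we hardwire one key $t_N$, with $N$ so large that the finitely many elements involved lie in $E_{N-1}$. This key answers all instances of level $<N$.

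Suppose $h\leq h'$. An instance of $x_h$ of level $n\geq N$ is solved from $x_{h'}$ by running the program in $t_n$, since an interrupting key is also a solution. So $x_h\leq x_{h'}$. In the same way we get $x_{h\vee h'}\leq x_h\vee x_{h'}$, and $x_h\leq a_h$ for $h\in H_0$. We also get $x_h\wedge x_{h'}\leq x_{h\wedge h'}$, because if the two instances have different levels, the higher key solves the lower instance.

For $a_h\leq x_h$, start with the key $t_N$. If the current key has level at least the input $q$, read off a solution. Otherwise run the reduction in that key, and restart whenever a higher key arrives. This terminates, so $x_h\equiv a_h$.

Finally, let $h\not\leq h'$, and let $e$ be an $(x_h,x_{h'})$-attempt. If $h,h'\in E_n$, then $e_n$ follows legal plays of $e$. So $e_n$ is a $(y^n_h,y^n_{h'})$-attempt, and each of its exits is an exit of $e$ or a genuine key of level $>n$. For $n\geq e$, the chosen exit cannot be a key, since that key would have been forbidden. Hence $t_{n+1}$ lists an exit of $e$. In particular, $x_h\not\leq x_{h'}$.

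To find an exit of $e$ with the oracle $x_{h\to h'}$, start with $t_N$. If the current key $t_n$ has $n>e$, read off an exit. Otherwise apply the reduction $(y^n_h\to y^n_{h'})\leq y^n_{h\to h'}$ to $e_n$. We obtain an exit of $e$, or a higher key with which we repeat. Thus $(x_h\to x_{h'})\leq x_{h\to h'}$.

The reverse inequalities for $\vee$ and $\wedge$ follow from monotonicity. The reverse inequality for $\to$ follows from $x_h\wedge x_{h\to h'}\leq x_{h'}$. So $h\mapsto x_h$, together with $1\mapsto1$, is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Only saturation remains. Realize a type over a countable subalgebra $H_0$ in an elementary extension of $\TT$, and let $H_1$ be generated by $H_0$ and the realization. Embed $H_1$ into $\TT$ over $H_0$. By quantifier elimination, the image realizes the type.
\end{proof}

\begin{remark}
Every cone $\{x\in\TT:x\geq w\}$ with $w\neq1$ satisfies $\Ax$; for (R), join the two pieces with $w$. So all these cones are elementarily equivalent to $\TT$. Being definable, they are $\aleph_1$-saturated, so under {\sf CH} they are isomorphic to $\TT$.
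\end{remark}

\section{Definability}\label{sec:def}

\subsection{Preservation of intersections}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:heyting}, every $k^*$ lies in $\TT$, and hence so does $k^*\vee l^*$.

Conversely, let $j\in\TT$. In the spectrum of $\TT$, put $U=[j]$ and $C=\cl U\setminus U$, so that $C\lhd\cl U$. By (D), choose $D_1$ with $C\lhd D_1\lhd\cl U$. By (B), choose $D_2\subseteq\cl U$ with $C\lhd D_2$ and $D_1\cap D_2=C$. The open sets $U\setminus D_2$ and $U\setminus D_1$ cover $U$. By (R), shrink them to disjoint open sets $[u_1]$ and $[u_2]$ with union $U$.

Then $D_i\setminus C\subseteq[u_i]$, so $\cl{[u_i]}=[u_i]\cup C$ for $i=1,2$. By \eqref{eq:imp}, $[u_1^{**}]$ is the largest up-set contained in $\cl{[u_1]}$. Every point of $C$ lies below a point of $[u_2]$, so this up-set is $[u_1]$. The same holds for $u_2$. Hence $j=u_1^{**}\vee u_2^{**}$.
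\end{proof}

\subsection{Turing degrees}

\begin{obs}\label{obs:dich}
Let $A$ be a total function, $f$ a partial function, and $g$ a problem. If $A\wedge g\leq f$, then $A\leq f$ or $g\leq f$.
\end{obs}

\begin{proof}
With oracle $f$, the reduction has a single play on each input $\pair{m,n}$. If for some $n\in\dom(g)$ it answers the left side for every $m$, then $A\leq f$. Otherwise, given $n$, search for an $m$ at which it answers the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $H_0\subseteq\TT$ be a countable subalgebra containing the parameters. Choose a total function $B$ above all elements of $H_0\setminus\{1\}$. By (U), choose $b\neq1$ with $B\ll b$. Take Turing incomparable total functions $A_1,A_2\geq b$. By Observation \ref{obs:dich}, $A_1\wedge A_2$ is not a subTuring degree.

Let $z$ be $A_1$ or $A_1\wedge A_2$, and let $h\in H_0\setminus\{1\}$. Then $B\ll z$, so $h<z<1$. Moreover $z\to h\leq z\to B=B\leq z$, which gives $z\to h=h$. So $H_0\cup\{z\}$ is a subalgebra, and its structure does not depend on the choice of $z$. By quantifier elimination, $A_1$ and $A_1\wedge A_2$ have the same type over $H_0$. This proves undefinability.

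For a noncomputable total $A$, Observation \ref{obs:dich} with $f=0$ gives $A^*=0$. So $A$ generates the three-element chain, and all nonzero Turing degrees have the same type. Under {\sf CH}, $\TT$ is saturated of size $\aleph_1$, so elements of the same type are conjugate under an automorphism.
\end{proof}

\section{The theory of all topologies}\label{sec:third}

Extended problems are third-order objects, and $\leq$ is definable in third-order arithmetic. So only the lower bound in Theorem \ref{thm:D} needs proof.

Write $x\preceq y$ if $x\leq y\vee t$ for some $t\in\TT\setminus\{1\}$. By Theorem \ref{thm:B}, this relation is definable in $\LL$. Every problem lies below a total function, so $x\preceq y$ says that $x$ reduces to $y$ by a strategy for Arthur that need not be computable.

\begin{definition}
An element $P\in\LL$ is {\em sharp} if $x\to P=P$ for every $x\not\preceq P$. An {\em antichain} is a set of at least two sharp elements that are pairwise $\preceq$-incomparable. For $v,u\in\LL$, let $D(v,u)$ be the set of $\leq$-minimal elements of
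\[\{P:P\text{ is sharp},\ v\leq P,\ u\not\preceq P\}.\]
\end{definition}

\subsection{Ultrafilters as oracles}

We regard an ultrafilter $\U$ on $\N$ as the extended problem $\{0\}\times\U$. Given ultrafilters $\U_n$ and a set $T\subseteq\N$, put
\begin{align*}
a_T&=\{(n,A):n\in T,\ A\in\U_n\},\\
m_T&=\Big\{\Big(0,\bigoplus_{n\in T}A_n\Big):A_n\in\U_n\text{ for all }n\in T\Big\}.
\end{align*}
Then $a_T$ is a $\preceq$-least upper bound of $\{\U_n:n\in T\}$, and $m_T\leq\U_n$ for $n\in T$.

A {\em tree strategy over $T$} is a well-founded tree $\tau\subseteq\N^{<\omega}$ in which each node either is a leaf labelled by an output, or is labelled by some $n\in T$ and has all its immediate successors. Assign to a leaf the principal ultrafilter at its output. Assign to a node labelled $n$ the $\U_n$-limit of the ultrafilters at its successors. The ultrafilter $\Phi_\tau$ at the root consists of the sets that $\tau$ forces.

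Suppose that an arbitrary strategy with oracle $a_T$ forces some set on a given input. Fix a witnessing strategy for Nimue, and turn each answer that she excludes into a leaf. Since Nimue can intersect her moves, the resulting tree strategy forces the same sets. So the forced sets form an ultrafilter.

\begin{lemma}\label{lem:sharp}
Every ultrafilter $\U$ is sharp.
\end{lemma}

\begin{proof}
Suppose $x\wedge y\leq\U$ and $x\not\preceq\U$. On each input $\pair{m,n}$, the reduction forces either $\N\oplus\emptyset$ or $\emptyset\oplus\N$. If every $m\in\dom(x)$ had an $n\in\dom(y)$ of the first kind, then $x\preceq\U$. So for some $m$, all $n$ are of the second kind. Fixing this $m$ gives $y\leq\U$.
\end{proof}

The next lemma uses Kunen's method of independent families \cite{Kun}.

\begin{lemma}\label{lem:kunen}
There are nonprincipal ultrafilters $\U_n$ such that $m_{\N\setminus T}\not\preceq a_T$ for every $T\subseteq\N$.
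\end{lemma}

\begin{proof}
We build filters $F_n$ in $2^{\aleph_0}$ steps, starting from the cofinite filter. For each $n$ we keep a pool of sets that is independent modulo $F_n$. This means that every finite intersection of distinct pool members, each possibly complemented, meets every set in $F_n$. Initially, each pool is an independent family of size $2^{\aleph_0}$.

Any set $Y$ can be decided by $F_n$ at the cost of finitely many members of its pool. Indeed, add $Y$ if this preserves independence. Otherwise some intersection $E$ as above and some $Z\in F_n$ satisfy $E\cap Z\cap Y=\emptyset$. In that case add $E$, and delete its constituents from the pool.

There are $2^{\aleph_0}$ pairs $(T,\tau)$ with $\tau$ a tree strategy over $T$, and we treat one at each step. Pick $A_n$ from the $n$th pool for each $n\notin T$, and put $A=\bigoplus_{n\notin T}A_n$. By recursion on $\tau$, decide at each node whether its ultrafilter will contain $A$. This takes countably many decisions, all in filters $F_n$ with $n\in T$.

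If the result is $A\notin\Phi_\tau$, add $A_n$ to $F_n$ for each $n\notin T$. Otherwise add the complements, whose direct sum is disjoint from $A$. Delete the sets $A_n$ from their pools. In either case, $\tau$ fails to force some set of $m_{\N\setminus T}$.

Each step uses countably many members of each pool, so the pools are never exhausted. At limits, take unions of filters and intersections of pools. Finally, extend each $F_n$ to an ultrafilter.
\end{proof}

Fix these ultrafilters. If $n\notin T$, then $m_{\N\setminus T}\leq\U_n$, so $\U_n\not\preceq a_T$. In particular, the $\U_n$ form an antichain.

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item There are $v,u$ with $D(v,u)=\{\U_n:n\in\N\}$.
\item For each graph $E$ on $\N$ there is $e\in\LL$ such that, for $i\neq j$, we have $e\preceq\U_i\vee\U_j$ if and only if $\{i,j\}\in E$.
\item Let $\mathcal S$ be an almost disjoint family of infinite subsets of $\N$. For each $\mathcal X\subseteq\mathcal S$ there is $b\in\LL$ with $\mathcal X=\{S\in\mathcal S:b\preceq a_S\}$.
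\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $v=m_\N$ and $q_n=m_{\N\setminus\{n\}}$. Let $u=\{(n,B):(0,B)\in q_n\}$, a $\preceq$-least upper bound of the $q_n$. Each $\U_n$ is sharp and lies above $v$, and $u\not\preceq\U_n$ because $q_n\not\preceq\U_n$. Conversely, suppose that $P$ is sharp, $v\leq P$ and $u\not\preceq P$. Then $q_n\not\preceq P$ for some $n$. Since $q_n\wedge\U_n\leq v$, we get $\U_n\leq q_n\to P=P$.

(2) In $e$, Nimue chooses $A_n\in\U_n$ for all $n$, and Merlin returns an edge $\{k,l\}$ together with elements of $A_k$ and $A_l$. If $\{i,j\}$ is an edge, then $e\leq\U_i\vee\U_j$. Otherwise every edge has an endpoint outside $\{i,j\}$. Then $m_{\N\setminus\{i,j\}}\leq e$, and Lemma \ref{lem:kunen} applies.

(3) Let $b$ consist of the pairs $(0,B)$ such that, for every $S\in\mathcal X$, we have $\{a:\pair{n,a}\in B\}\in\U_n$ for all but finitely many $n\in S$.

Suppose $S\in\mathcal X$. Arthur obtains a number $k$ from one of the ultrafilters, which Nimue can make as large as she likes. He then queries $\U_n$ for the $k$th element $n$ of $S$, and outputs $n$ with the answer. So $b\preceq a_S$. If $S\in\mathcal S\setminus\mathcal X$, then almost disjointness gives $m_{\N\setminus S}\subseteq b$, so $b\not\preceq a_S$.
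\end{proof}

\subsection{Comparing antichains}

Arbitrary parameters need not code ultrafilters. To compare two arbitrary antichains, we mark their elements with pairwise disjoint problems.

\begin{lemma}\label{lem:compare}
Let $P_0,\dots,P_{n-1}$ be distinct elements of an antichain, and let $P'_0,\dots,P'_{n-1}$ be distinct elements of an antichain. There are $t,g,g'\in\LL$ such that
\[t\not\leq(g\to P_i)\vee(g'\to P'_j)\iff i=j.\]
\end{lemma}

\begin{proof}
If $P$ lies in an antichain, then any two sets that $P$ offers at the same query intersect. Otherwise Nimue could send bits to a noncomputable Arthur, and every $x\neq1$ would satisfy $x\preceq P$. Let $Z$ be the join of all the $P_i$ and $P'_i$. No program with oracle $Z$ forces both $\{0\}$ and $\{1\}$ on one input, since Merlin can answer in the intersection of Nimue's two moves (compare \cite{LvO}).

Define $G\in2^\N$ recursively so that the program $\lfloor l/n\rfloor$ with oracle $Z$ does not force $\{G(l)\}$ on input $G\upto l$. Let $t_i$ be the partial function $G\upto l\mapsto G(l)$, restricted to $l\equiv i\pmod n$. Then $t_i\not\leq Z$. For $i\neq j$ we have $t_i\wedge t_j=0$, since the longer of two inputs solves the shorter.

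Put $r_i=\bigwedge_{k\neq i}P_k$. By sharpness, $r_i\to P_i=P_i$, and clearly $r_k\leq P_i$ for $k\neq i$. So $g=\bigvee_k(r_k\wedge t_k)$ satisfies $g\to P_i=t_i\to P_i$. Define $g'$ in the same way from the $P'_k$, and put $t=\bigvee_kt_k$.

If $i\neq j$, then $t_k\leq t_i\to P_i$ for $k\neq i$, and $t_i\leq t_j\to P'_j$. So $t$ lies below the join. If $t$ lay below the join for $i=j$, then meeting with $t_i$ would give $t_i\leq P_i\vee P'_i\leq Z$.
\end{proof}

\subsection{The interpretation}

We finish by the method of coded models and comparison maps, familiar from \cite{NSS}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix formulas that interpret $(\N,<,+,\cdot)$ in some countable graph, with a set of vertices as universe (see \cite[Section 5.5]{Hod}). A triple $(v,u,e)$ determines a graph on $D(v,u)$, in which distinct $P,P'$ are adjacent if $e\preceq P\vee P'$. Call the triple a {\em model} if $D(v,u)$ is an antichain and our formulas define in this graph a model of the finite theory ${\sf PA}^-$. This is a first-order condition. Lemma \ref{lem:code}(1) and (2) give a standard model $M_0$ whose vertices are the $\U_n$.

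For models $M,M'$ and elements $P\in M$ and $P'\in M'$, write $P\sim P'$ if for some $t,g,g'$ the relation
\[\{(Q,Q'):t\not\leq(g\to Q)\vee(g'\to Q')\}\]
restricts to a bijection between the initial segments $[0,P]$ and $[0,P']$. By Lemma \ref{lem:compare}, if either element is standard, then $P\sim P'$ holds exactly when they represent the same number. Hence $M$ is standard if and only if, for every model $M'$, each element of $M$ is $\sim$-related to an element of $M'$. So standardness is first-order, and $\sim$ defines the isomorphisms between standard models.

Let $M$ be standard. An element $z\in\LL$ {\em codes} the set $\{P\in M:P\preceq z\}$. For $X\subseteq M$, let $S_X\subseteq M$ be the set of numbers coding finite initial segments of the characteristic function of $X$. An element $b\in\LL$ {\em codes} the family of those coded sets $X$ for which $b$ is $\preceq$-below every $\preceq$-upper bound of $S_X$. Membership is first-order in both cases.

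In $M_0$, every set is coded by some $a_T$. The sets $S_X$ are infinite and pairwise almost disjoint, so every family of sets is coded in $M_0$, by Lemma \ref{lem:code}(3).

Call a standard model $M$ {\em full} if every set and every family coded in any standard model is, after transport along $\sim$, coded in $M$. This is first-order. By comparison with $M_0$, it says that all sets and all families are coded in $M$, and $M_0$ itself is full. So a sentence of third-order arithmetic is true if and only if its translation holds in some full model. The latter is a first-order sentence about $(\LL,\leq)$, computable from the given sentence.
\end{proof}

\section{Conclusion}

The passage from multivalued oracles to oracles with secret inputs is visible in the order of topologies. It is also the passage from a decidable theory to third-order arithmetic. Within the multivalued oracles, first-order properties of the order detect neither totality nor single-valuedness.

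Theorem \ref{thm:C} concerns the order of $\TT$. It does not rule out a definition of the Turing degrees that quantifies over all of $\LL$, and we have not been able to decide this.

\begin{question}
Are the Turing degrees first-order definable in $\LL$? Does $\LL$ have a nontrivial automorphism?
\end{question}

Our constructions repeatedly use the fact that only finitely many queries precede a given query. They therefore do not apply to oracles on streams.

\begin{question}
Does Theorem \ref{thm:B} hold for the Kleene-Vesley topos?
\end{question}

\begin{thebibliography}{99}

\bibitem{ASM} J.~Abou Samra and D.~A.~Madore, \emph{An order-reversing embedding of Turing degrees into Arthur-Nimue-Merlin degrees}, arXiv:2603.19946.

\bibitem{Bau} A.~Bauer, \emph{Instance reducibility and Weihrauch degrees}, Log. Methods Comput. Sci. 18 (2022).

\bibitem{Dar} L.~Darni\`ere, \emph{On the model-completion of Heyting algebras}, arXiv:1810.01704.

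\bibitem{DJ} L.~Darni\`ere and M.~Junker, \emph{Model completion of varieties of co-Heyting algebras}, Houston J. Math. 44 (2018); arXiv:1001.1663.

\bibitem{Dym} E.~Z.~Dyment, \emph{Certain properties of the Medvedev lattice}, Mat. Sb. 101 (1976).

\bibitem{GZ} S.~Ghilardi and M.~Zawadowski, \emph{Model completions and r-Heyting categories}, Ann. Pure Appl. Logic 88 (1997).

\bibitem{Hod} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Hyl} J.~M.~E.~Hyland, \emph{The effective topos}, in: The L.~E.~J.~Brouwer Centenary Symposium, North-Holland, 1982.

\bibitem{Kih21} T.~Kihara, \emph{Lawvere-Tierney topologies for computability theorists}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{Kih22} T.~Kihara, \emph{Rethinking the notion of oracle: A prequel to Lawvere-Tierney topologies for computability theorists}, arXiv:2202.00188.

\bibitem{KN} T.~Kihara and K.~M.~Ng, \emph{The subTuring degrees}, arXiv:2411.06043.

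\bibitem{KMN} T.~Kihara and M.~Ng, \emph{The game-theoretic Kat\v{e}tov order and idealised effective subtoposes}, preprint, 2026.

\bibitem{Kun} K.~Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. 172 (1972).

\bibitem{LvO} S.~Lee and J.~van Oosten, \emph{Basic subtoposes of the effective topos}, Ann. Pure Appl. Logic 164 (2013).

\bibitem{LMPSV} S.~Lempp, J.~S.~Miller, A.~Pauly, M.~I.~Soskova and M.~Valenti, \emph{Minimal covers in the Weihrauch degrees}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{NSS} A.~Nies, R.~A.~Shore and T.~A.~Slaman, \emph{Interpretability and definability in the recursively enumerable degrees}, Proc. London Math. Soc. 77 (1998).

\bibitem{OAI} OpenAI, \emph{Rigidity of the Turing degrees}, preprint, 2026, github.com/openai/math.

\bibitem{Pit} A.~M.~Pitts, \emph{On an interpretation of second order quantification in first order intuitionistic propositional logic}, J. Symbolic Logic 57 (1992).

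\bibitem{Sim} S.~G.~Simpson, \emph{First-order theory of the degrees of recursive unsolvability}, Ann. of Math. 105 (1977).

\bibitem{Vis} A.~Visser, \emph{Uniform interpolation and layered bisimulation}, in: G\"odel '96, Lecture Notes in Logic 6, Springer, 1996.

\bibitem{Ye} L.~Ye, \emph{Topological (semi-)Galois theory for local Heyting algebras}, arXiv:2612.01438.

\end{thebibliography}

\end{document}
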